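\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pn}{\mathbf{P}_n}

\begin{document}
\title{The Scaling Limits of the Maximal Displacement of Near-critical Branching Random Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Neuman and Zheng proved that the rescaled maximal displacement of a near-critical branching random walk converges to that of super-Brownian motion, provided that the steps are bounded and the offspring laws have bounded third moments. We give a necessary and sufficient condition for this convergence. The offspring law and the step law may both vary with the scaling parameter, no higher moments are assumed, and the limit may have any branching mechanism with the compact support property. In the original setting the condition on the step $X$ is $P(X>x)=o(x^{-4})$. In general, the absence of macroscopic jumps is not sufficient. We also determine the form of every subsequential limit when the condition fails. The main tool is a two-sided bound, with universal constants, on the quantiles of the maximal displacement for any offspring law and any step that is bounded above.
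\end{abstract}

\section{Introduction and Main Results}\label{sec-intro}

How far a branching random walk travels depends first of all on the mean number of offspring. In the supercritical case, under suitable integrability conditions, the rightmost particle moves at a linear speed \cite{Biggins} and its centered position converges in law \cite{Aidekon}. In the subcritical case with light-tailed steps, the maximum over all generations has an exponential tail \cite{NZ17}. In the critical case the tail is of order $x^{-2}$. This was shown by Sawyer and Fleischman \cite{SF} for branching Brownian motion and by Lalley and Shao \cite{LS} for branching random walks; see also Kesten \cite{Kesten}.

The near-critical case was studied by Neuman and Zheng \cite{NZ21}. Their system starts from $n$ particles, its steps have a fixed centered law of finite range on $\mathbb Z$, and its offspring laws have mean $1+\theta/n$ and bounded third moments. Theorem~1.1 of \cite{NZ21} states that the rightmost position up to generation $[nt]$, divided by $\sqrt n$, converges in law to the right end of the support of the occupation measure of the limiting super-Brownian motion. This does not follow from the convergence of the measures, since a negligible fraction of the particles may travel further than the rest.

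Several later works weaken the moment assumptions in the exactly critical case. For a fixed reproduction law, the tail of the maximum over all generations was obtained by Zhang \cite{Zhang}, by Leh\'ericy \cite{Leh} for finite variance and a right tail $o(x^{-4})$, and by Aurillard and Mourichoux \cite{AM} for offspring in a stable domain of attraction. The last paper builds on the theory of discrete snakes of Janson and Marckert \cite{JM} and Marzouk \cite{Mar}, where the sharp condition for fixed laws is that no step be macroscopic.

The closest work to ours is that of Duquesne and Rebei \cite{DR}. They allow varying critical offspring laws and a general branching mechanism. They prove convergence of the whole discrete snake under an integral condition on the offspring laws, which they call the discrete Sheu condition, and a moment condition on the steps that is optimal up to logarithmic factors. Their result is exact for special steps, including i.i.d.\ steps with uniformly bounded support.

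In this paper we find the exact condition for the convergence of the maximum, for arbitrary offspring and step laws, and we describe what happens when it fails. We do not treat the snake, nor the general dependence within sibling groups that is allowed in \cite{DR,Leh}.

\medskip
\textbf{The model:} For each $n$ we are given an offspring variable $N_n$, a real step $\xi_n$ and an integer $a_n$, with $a_n\to\infty$. Under $\Pn$ the system starts with $a_n$ particles at the origin. As in \cite{LS,NZ21}, in each generation every particle makes a step distributed as $\xi_n$ and is then replaced by a number of children distributed as $N_n$. All these variables are independent. The spatial rescaling is included in $\xi_n$. Let $M_k$ be the rightmost position of a particle in generations $0,\dots,k$, and let $M_\infty=\sup_kM_k$. Put
\[
Q_n(s)=1-E(1-s)^{N_n},\qquad \psi_n(u)=n\big(u-a_nQ_n(u/a_n)\big),\quad 0\le u\le a_n .
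\]
We make the following assumptions.
\begin{itemize}
\item[(A1)] $EN_n\le 1+\bar\theta/n$ for some $\bar\theta\geq0$, and $\psi_n$ converges pointwise to a branching mechanism
\[
\psi(u)=c_1u+c_2u^2+\int_0^\infty(e^{-ur}-1+ur)\,\nu(dr),
\]
where $c_1\in\R$, $c_2\ge0$ and $\int (r\wedge r^2)\,\nu(dr)<\infty$.
\item[(A2)] If $S$ is the random walk with step $\xi_n$, then $(S_{[nt]})_{t\ge0}$ converges weakly to a standard Brownian motion $B$.
\item[(A3)] $\psi(u)\to\infty$ as $u\to\infty$, and $\int^\infty\big(\int_0^u\psi(r)\,dr\big)^{-1/2}du<\infty$.
\end{itemize}
Let $\wt X$ be the super-Brownian motion with branching mechanism $\psi$ and $\wt X_0=\delta_0$. For $t\in(0,\infty]$ set
\[
\wt L_t=\int_0^t\wt X_s\,ds,\qquad \wt M_t=\sup\operatorname{supp}\wt L_t .
\]
Assumptions (A1) and (A2) are the usual conditions under which $\wt X$ is the scaling limit. Assumption (A3) concerns the limit only. By Sheu's theorem \cite{Sheu} (see also \cite{HK}), when $\psi(\infty)=\infty$ the range of $\wt X$ is bounded with positive probability if and only if the integral in (A3) converges.

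\paragraph{Notation.} We write $M_{nt}$ for $M_{[nt]}$, and for $M_\infty$ if $t=\infty$. Weak convergence of maxima takes place in $[0,\infty]$. Let $z_{n,k}$ be the probability that one particle has descendants $k$ generations later, and let
\[
q_{n,k}=\log(z_{n,k}/z_{n,k+1}).
\]
If $\xi$ is bounded above, $P(\xi>0)>0$ and $q>0$, let $d_\xi(q)$ be the unique $d>0$ such that
\[
Ee^{q\xi/d}=e^q .
\]
For $x,\delta>0$ define
\begin{equation}\label{def-JD}
J_n(x)=na_nP(N_n>0)P(\xi_n>x),\qquad
\Delta_n(\delta)=\sum_{0\le k<\delta n}d_{\xi_n\wedge\delta}(q_{n,k}).
\end{equation}
By (A1)--(A3), $0<P(N_n=0)<1$ and $P(\xi_n>0)>0$ for all large $n$. We consider only such $n$, so that $\Delta_n(\delta)$ is well defined. It is nondecreasing in $\delta$.

\medskip
Our first main result is the following criterion.

\begin{theorem}\label{thm-iff}
Under \textup{(A1)--(A3)}, the following are equivalent.
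\begin{itemize}
\item[(i)] For some $t\in(0,\infty]$, $M_{nt}$ converges weakly to $\wt M_t$.
\item[(ii)] For every $t\in(0,\infty]$ and $x>0$,
\[
\lim_{n\to\infty}\Pn(M_{nt}\ge x)=P\big(\wt L_t([x,\infty))>0\big).
\]
\item[(iii)] Both of the following conditions hold:
\begin{gather}
\lim_{n\to\infty}J_n(x)=0\quad\text{for every }x>0,\tag{J}\label{J}\\
\lim_{\delta\downarrow0}\limsup_{n\to\infty}\Delta_n(\delta)=0.\tag{D}\label{D}
\end{gather}
\end{itemize}
\end{theorem}

\begin{remark}
Condition \eqref{J} excludes single macroscopic jumps. Condition \eqref{D} excludes families that live for $o(n)$ generations and yet cover a macroscopic distance in small steps. For centered $\xi$, the number $d_\xi(q)$ is within a factor $2$ of the classical speed $\inf_{\lambda>0}\lambda^{-1}(q+\log Ee^{\lambda\xi})$ of a branching random walk with mean offspring $e^q$; see \cite{Biggins}. In the critical case, $e^{q_{n,k}}$ is the mean offspring in the tree of ancestors of a given generation, $k+1$ generations earlier. Thus $\Delta_n(\delta)$ is a sum of such speeds.
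\end{remark}

The next result describes all possible limits. Given a nonincreasing function $\Lambda\ge0$ on $(0,\infty)$, we always extend it by $\Lambda=\infty$ on $(-\infty,0]$, and we set
\begin{equation}\label{def-phi}
\phi_\Lambda(t,x)=-\log E\exp\Big(-\int_\R\Lambda(x-y)\,\wt L_t(dy)\Big).
\end{equation}
If $\Lambda$ vanishes on $(0,\infty)$ we write $\Lambda=0$. Thus $e^{-\phi_0(t,x)}=P(\wt L_t([x,\infty))=0)$.

\begin{theorem}\label{thm-all}
Assume \textup{(A1)--(A3)}. Every sequence of integers tending to infinity has a subsequence along which, for some $\ell\in[0,\infty]$, some nonincreasing $\Lambda:(0,\infty)\to[0,\infty)$ and all $t\in(0,\infty]$,
\begin{equation}\label{all-lim}
\Pn(M_{nt}\le x)\longrightarrow
\begin{cases}0,&x<\ell,\\ e^{-\phi_\Lambda(t,x-\ell)},&x>\ell.\end{cases}
\end{equation}
Along this subsequence the following also hold.
\begin{itemize}
\item[(a)] Let $\Delta=\lim_{\delta\downarrow0}\limsup_n\Delta_n(\delta)$. Then $\ell\ge\Delta/2$. If $\sup_nJ_n(x)<\infty$ for every $x>0$, then $\ell\le4\Delta$.
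\item[(b)] If \eqref{J} holds, then $\Lambda=0$. If $\ell=0$, then $J_n\to\Lambda$ at the continuity points of $\Lambda$ in $(0,\infty)$.
\item[(c)] If $\ell<\infty$, then $\phi_\Lambda(t,\cdot)$ is finite and continuous on $(0,\infty)$ for every $t\in(0,\infty]$, and in the sense of distributions on $(0,\infty)^2$,
\begin{equation}\label{pde}
\partial_t\phi_\Lambda=\tfrac12\partial_x^2\phi_\Lambda-\psi(\phi_\Lambda)+\Lambda(x).
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}
The function $\Lambda$ accounts for large jumps. It corresponds to the ``hairs'' found for discrete snakes in \cite{JM,Mar}. Under \eqref{J} alone, every subsequential limit of $M_{nt}$ is $\wt M_t+\ell$, where the shift $\ell\in[\Delta/2,4\Delta]$ is deterministic and does not depend on $t$.
\end{remark}

When the step law is fixed, the criterion splits into a condition on the step and a condition on the offspring.

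\begin{corollary}\label{cor-fixed}
Assume \textup{(A1)} and \textup{(A3)}, and let $\xi_n=X/\sqrt n$ with $EX=0$ and $EX^2=1$. Suppose that $\liminf_nP(N_n>0)>0$ and that $\log a_n/\log n$ is bounded away from $0$ and $\infty$. If $J_n(1)$ is bounded, then \eqref{D} is equivalent to
\begin{equation}\label{S}
\lim_{\delta\downarrow0}\limsup_{n\to\infty}\sum_{0\le k<\delta n}\sqrt{q_{n,k}/n}=0 .
\end{equation}
Hence $M_{nt}$ converges weakly to $\wt M_t$ if and only if \eqref{J} and \eqref{S} hold.
\end{corollary}

\begin{remark}
Condition \eqref{S} is the counterpart, written as a sum over generations, of the discrete Sheu condition of \cite{DR}. For an example, let $N_n=N$ be critical and in the domain of attraction of an $\alpha$-stable law, $1<\alpha\le2$, and let $a_n=\lceil 1/z_{n,n}\rceil$. Slack's estimate \cite{Slack} says that $q_{n,k}\sim1/((\alpha-1)k)$ as $k\to\infty$. Then $\psi(u)=u^\alpha/(\alpha-1)$ and \eqref{S} holds. The exact condition is therefore \eqref{J}, which is the one-sided version of the hypothesis of \cite{AM}.
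\end{remark}

The next corollary contains Theorem~1.1 of \cite{NZ21}, with the variance of the step normalized to one.

\begin{corollary}\label{cor-NZ}
Let $a_n=n$, $EN_n=1+\theta/n$ with $\theta\in\R$, and $\operatorname{Var}N_n\to\sigma^2\in(0,\infty)$. Suppose that $(N_n^2)$ is uniformly integrable. Let $\xi_n=X/\sqrt n$ with $EX=0$ and $EX^2=1$. Then $\psi(u)=-\theta u+\sigma^2u^2/2$, and the following hold for every $t\in(0,\infty]$.
\begin{itemize}
\item[(i)] $M_{nt}$ converges weakly to $\wt M_t$ if and only if $x^4P(X>x)\to0$ as $x\to\infty$.
\item[(ii)] If $x^4P(X>x)\to c\in(0,\infty)$ and $P(N_n>0)\to\rho$, then $\Pn(M_{nt}\le x)\to e^{-\phi_\Lambda(t,x)}$ for all $x>0$, with $\Lambda(x)=\rho cx^{-4}$. If moreover the law of $N_n$ does not depend on $n$, then
\[
\phi_\Lambda(\infty,x)=\frac{3+\sqrt{9+2\rho c\sigma^2}}{\sigma^2x^2}.
\]
\end{itemize}
\end{corollary}

When the step law varies, \eqref{J} and \eqref{S} are no longer sufficient. This is so even for binary branching and steps that tend to zero uniformly.

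\begin{proposition}\label{prop-loglog}
Let $a_n=n$ and $P(N_n=0)=P(N_n=2)=1/2$. Let $0<\eps_n\to0$ with $\eps_n\log\log n\to b\in[0,\infty]$. Let $\xi_n$ equal $\eps_n$ with probability $1/n$, and otherwise be uniform on $\{\pm n^{-1/2}\}$. Then every subsequential limit of $M_{nt}$ is $\wt M_t+\ell$ for some $\ell\in[b/2,4b]$. In particular, $M_{nt}$ converges weakly to $\wt M_t$ if and only if $b=0$.
\end{proposition}

Finally we state the estimate behind condition \eqref{D}. It involves no scaling, no centering and no moment assumption on the offspring.

\begin{theorem}\label{thm-quant}
Consider a branching random walk started by one particle at the origin, with offspring variable $N$ and step $\xi$. Assume that $0<P(N=0)<1$, $P(\xi>0)>0$ and $\xi\le R$ for a constant $R$. Let $z_k$ be the probability of survival to generation $k$, let $z_\infty=\lim_kz_k$, and put
\[
D_K=\sum_{k=0}^{K-1}d_\xi\big(\log(z_k/z_{k+1})\big).
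\]
Then for every $K\ge1$,
\begin{align}
P\big(M_\infty>\tfrac12D_K-2R\big)&\ge z_K-z_\infty,\label{q-low}\\
P\big(M_\infty>4D_K\big)&\le\tfrac43z_K\qquad\text{provided that }z_K\ge2z_\infty.\label{q-up}
\end{align}
\end{theorem}

\begin{remark}
Let $M'_k$ be defined like $M_k$, but counting also the landing sites of particles that have no children. The landing sites form a branching random walk in which siblings move independently, as in \cite{AM,JM,Mar}. If $\liminf_nP(N_n>0)>0$ and $t<\infty$, then \eqref{J} and \eqref{D} are also necessary and sufficient for $M'_{nt}$ to converge weakly to $\wt M_t$. Indeed, $M'_{nt}-M_{nt}$ is nonnegative and at most the largest positive step, which tends to $0$ in probability under \eqref{J}. Conversely, by \eqref{all-lim} every subsequential limit of $M_{nt}$ stochastically dominates $\wt M_t$, so convergence of $M'_{nt}$ to $\wt M_t$ forces that of $M_{nt}$.
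\end{remark}

\paragraph{Organization of the paper:}
Section~\ref{sec-comp} proves Theorem~\ref{thm-quant} by constructing a supersolution and a subsolution of the equation for the tail of the maximum. Section~\ref{sec-tight} uses it to locate the point $\ell$ beyond which the rescaled tails stay bounded. Section~\ref{sec-limit} identifies their limit and proves Theorem~\ref{thm-all}. Theorem~\ref{thm-iff} is deduced in Section~\ref{sec-iff}, and the remaining statements in Section~\ref{sec-cor}.

\section{A Discrete Comparison Argument}\label{sec-comp}

We work in the setting of Theorem~\ref{thm-quant}. Let $Z_k$ be the size of generation $k$, let $Q(s)=1-E(1-s)^N$, and let $w_k(x)=P(M_k>x)$ for $0\le k\le\infty$. Conditioning on the first generation gives the convolution equation used in \cite{LS,NZ21}:
\begin{equation}\label{conv}
w_{k+1}(x)=EQ\big(w_k(x-\xi)\big)\ \text{ for }x\ge0,\qquad w_k(x)=1\ \text{ for }x<0 .
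\end{equation}
This holds for any step law. Here $w_0=\mathbf 1_{(-\infty,0)}$ and $w_k\uparrow w_\infty$. The functions
\[
\widehat w_k(x)=P(M_k>x\text{ or }Z_k>0)
\]
also satisfy \eqref{conv}, but with $\widehat w_0\equiv1$. Using both initial conditions gives a comparison principle in both directions.

\begin{lemma}\label{lem-comp}
Let $W:\R\to[0,1]$ be a Borel function.
\begin{itemize}
\item[(i)] If $W=1$ on $(-\infty,0)$ and $EQ(W(x-\xi))\le W(x)$ for all $x\ge0$, then $w_\infty\le W$.
\item[(ii)] If $EQ(W(x-\xi))\ge W(x)$ for all $x\ge0$, then $w_\infty\ge W-z_\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $Q$ is increasing, induction gives $w_k\le W$ in case (i) and $\widehat w_k\ge W$ in case (ii). Now use $\widehat w_k\le w_k+z_k$ and let $k\to\infty$.
\end{proof}

We record some elementary facts. The function $Q$ is concave and strictly increasing, $z_0=1$, $z_{k+1}=Q(z_k)\in(0,z_k)$ and $Q(z_\infty)=z_\infty$. The function
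\begin{equation}\label{def-h}
h(s)=1-\frac{Q(s)}s=1-\sum_{i\ge0}P(N>i)(1-s)^i
\end{equation}
is nondecreasing and concave on $(0,1]$, and positive on $(z_\infty,1]$.

The function $\kappa(\lambda)=\log Ee^{\lambda\xi}$ is continuous and convex on $[0,\infty)$, with $\kappa(0)=0$ and $\kappa(\infty)=\infty$. For $q>0$ the equation $\kappa(\lambda)=q$ therefore has a unique positive root $\lambda(q)$, and $\kappa(\lambda)\le q$ if and only if $\lambda\le\lambda(q)$. Moreover,
\[
d_\xi(q)=\frac q{\lambda(q)}=\frac{\kappa(\lambda(q))}{\lambda(q)}\le R
\]
is nondecreasing in $q$ and in $\xi$. Set
\[
q_k=\log\frac{z_k}{z_{k+1}}=-\log(1-h(z_k)),\quad \lambda_k=\lambda(q_k),\quad d_k=\frac{q_k}{\lambda_k},\quad \pi_k=z_k-z_{k+1}.
\]
The sequences $(q_k)$, $(\lambda_k)$ and $(d_k)$ are positive and nonincreasing.

The supersolution will be a mixture of exponentials with weights $\pi_k$. The following lemma compares consecutive weights.

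\begin{lemma}\label{lem-pi}
If $z_{j+1}\ge2z_\infty$, then $\pi_j\le e^{3q_j}\pi_{j+1}$.
\end{lemma}

\begin{proof}
Since $h$ is positive and concave on $(z_\infty,1]$, the ratio $h(s)/(s-z_\infty)$ is nonincreasing there. Hence
\[
\frac{h(z_j)}{h(z_{j+1})}\le1+\frac{\pi_j}{z_{j+1}-z_\infty}\le1+2(e^{q_j}-1)\le e^{2q_j}.
\]
It remains to use $\pi_j=z_jh(z_j)$ and $z_j=e^{q_j}z_{j+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-quant}]
We first prove \eqref{q-up}. Let $x_j=4D_j$, with $x_0=0$, and define
\[
W(x)=z_K+\sum_{j=0}^{K-1}\pi_je^{-\lambda_j(x-x_j)^+}.
\]
Then $W\le1$, with equality on $(-\infty,0]$. Fix $x\ge0$, and let $k\le K$ be the largest index with $x_k\le x$. Bound the exponentials with $j\ge k$ by $1$, and drop the positive part in the others. Since $Ee^{\lambda_j\xi}=e^{q_j}$, we get
\[
EW(x-\xi)\le z_k+\sum_{j<k}\pi_je^{q_j-\lambda_j(x-x_j)}.
\]
For $j<k$, Lemma~\ref{lem-pi} and the identity $\lambda_j(x_{j+1}-x_j)=4q_j$ give
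\[
\pi_je^{q_j-\lambda_j(x-x_j)}\le\pi_{j+1}e^{-\lambda_j(x-x_{j+1})}\le\pi_{j+1}e^{-\lambda_{j+1}(x-x_{j+1})}.
\]
For $s\geq z_k$ we have $Q(s)\le sz_{k+1}/z_k$, and so $Q(s)\le z_{k+1}+(s-z_k)^+$ on $[0,1]$. By Jensen's inequality,
\[
EQ(W(x-\xi))\le Q\big(EW(x-\xi)\big)\le z_{k+1}+\sum_{i=1}^k\pi_ie^{-\lambda_i(x-x_i)}\le W(x).
\]
The last step holds for $k<K$ because then $W(x)=z_{k+1}+\sum_{i=0}^k\pi_ie^{-\lambda_i(x-x_i)}$. It holds for $k=K$ because $z_{K+1}+\pi_K=z_K$. Lemma~\ref{lem-comp}(i) now yields $w_\infty\le W$. Finally,
\[
\lambda_j(x_K-x_j)\ge4\sum_{i=j}^{K-1}q_i=4\log(z_j/z_K),
\]
and therefore
\[
W(x_K)\le z_K+z_K^4\sum_{j<K}\pi_jz_j^{-4}\le z_K+z_K^4\int_{z_K}^1s^{-4}\,ds\le\tfrac43z_K .
\]

Next we prove \eqref{q-low}. Let $b_k=-R+\frac12\sum_{i=1}^kd_i$ for $0\le k\le\infty$. This time let $W=1$ on $(-\infty,b_0)$, $W=z_k$ on $[b_k,b_{k+1})$, and $W=z_\infty$ on $[b_\infty,\infty)$ if $b_\infty<\infty$.

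Let $F$ be the piecewise linear function on $[b_0,b_\infty)$ with $F(b_k)=\log z_{k+1}$. Its slope on $[b_k,b_{k+1}]$ is $-2\lambda_{k+1}$. So $F$ is convex, and it has a supporting line of slope $-2\lambda_k$ at $b_k$. Since $\log Q(W)\ge F$, we obtain for each $k$
\begin{equation}\label{support}
Q(W(y))\ge z_{k+1}e^{-2\lambda_k(y-b_k)},\qquad y\ge b_0 .
\end{equation}
(For $y\ge b_\infty$, take the limit at $b_\infty$ and note that the right side decreases in $y$.)

Let $x\ge0$, so that $x-\xi\ge b_0$. Suppose that $x\in[b_k,b_{k+1})$. Then $2\lambda_k(x-b_k)\le\lambda_kd_{k+1}\le q_k$. Also $Ee^{2\lambda_k\xi}\ge(Ee^{\lambda_k\xi})^2=e^{2q_k}$. By \eqref{support},
\[
EQ(W(x-\xi))\ge z_{k+1}e^{-q_k}e^{2q_k}=z_k=W(x).
\]
If $x\ge b_\infty$, then $EQ(W(x-\xi))\ge Q(z_\infty)=W(x)$ as well. Lemma~\ref{lem-comp}(ii) gives $w_\infty(b_K)\ge z_K-z_\infty$. Since $d_0\le R$, we have $b_K\ge\frac12D_K-2R$, and \eqref{q-low} follows.
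\end{proof}

\section{Tightness}\label{sec-tight}

From now on we assume (A1)--(A3). The symbols $Q,h,z_k,q_k,w_k$ refer to the $n$th system started by one particle, and we suppress the index $n$. Define
\[
u_k=a_nw_k,\qquad \Theta(u)=a_nQ(u/a_n)=u-\psi_n(u)/n,
\]
and put $\Theta(u)=\Theta(a_n)$ for $u>a_n$. Then
\begin{equation}\label{indep}
\Pn(M_k\le x)=\big(1-u_k(x)/a_n\big)^{a_n}.
\end{equation}
The function $\Theta$ is nondecreasing and Lipschitz with constant $1+\bar\theta/n$. The functions $\psi_n$ are convex with $\psi_n'\ge-\bar\theta$. Hence on bounded intervals they are uniformly Lipschitz and converge uniformly to $\psi$. By (A3), $\psi(u)/u\to\infty$. By (A2) and the continuity of $B$, $nP(\xi_n>\delta)\to0$ for every $\delta>0$.

The first lemma compares different time horizons. Let $S_k^*=\max_{j\le k}S_j$.

\begin{lemma}\label{lem-line}
For all $k<\infty$ and $x\in\R$, we have $0\le w_\infty(x)-w_k(x)\le z_k$ and
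\[
w_k(x)\ge P(S_k^*>x)\max\{z_k,w_\infty(x)\}.
\]
\end{lemma}

\begin{proof}
On $\{Z_k=0\}$ we have $M_k=M_\infty$, which gives the first claim. Given a genealogy with $Z_k>0$, the positions along one line of descent of length $k$ form a copy of $S$. Hence
\[
P(M_k>x,\,Z_k>0)\ge P(S_k^*>x)\,z_k\ge P(S_k^*>x)\,P(M_\infty>x,\,Z_k>0).
\]
Adding the contribution of $\{Z_k=0\}$ gives the second claim.
\end{proof}

We also need the following bounds on the survival probabilities.

\begin{lemma}\label{lem-surv}
\begin{itemize}
\item[(i)] $\limsup_na_nz_\infty<\infty$.
\item[(ii)] $\lim_{\delta\downarrow0}\liminf_na_nz_{\lceil\delta n\rceil}=\infty$.
\item[(iii)] Fix $\delta>0$. If $\Delta_n(\delta)$ is bounded along a subsequence, then so is $a_nz_{\lceil\delta n\rceil}$.
\end{itemize}
\end{lemma}

\begin{proof}
Note that $h(A/a_n)=\psi_n(A)/(nA)$ for $0<A\le a_n$.

(i) Choose $A$ with $\psi(A)>0$. Then $h(A/a_n)>0$ for large $n$. Since $z_\infty=0$ or $h(z_\infty)=0$, it follows that $z_\infty<A/a_n$.

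(ii) Fix $A$, and let $C_A$ bound $|\psi_n|$ on $[0,A]$ for large $n$. Let $y_k=A\wedge a_nz_k$. Since $a_nz_{k+1}\ge\Theta(y_k)$, we have $y_{k+1}\ge y_k-C_A/n$. Thus $\liminf_na_nz_{\lceil\delta n\rceil}\ge A-C_A\delta$. Let $\delta\downarrow0$ and then $A\to\infty$.

(iii) Fix $\beta>0$. The sum of $n$ independent copies of $\xi_n\wedge\delta$ converges weakly to $B_1$. By Fatou's lemma, $\log Ee^{\beta(\xi_n\wedge\delta)}\ge\beta^2/(4n)$ for large $n$. Consequently
\[
d_{\xi_n\wedge\delta}\big(\beta^2/(4n)\big)\ge\beta/(4n).
\]
Choose $A$ with $\psi(A)/A>\beta^2/4$. If $n$ is large and $a_nz_{\lceil\delta n\rceil}\ge A$, then $q_k\ge h(z_k)\ge h(A/a_n)\ge\beta^2/(4n)$ for all $k<\delta n$. This gives $\Delta_n(\delta)\ge\delta\beta/4$, which is impossible along the subsequence if $\beta$ is large enough.
\end{proof}

Given a sequence of integers tending to infinity, we pass to a subsequence along which $u_\infty(x)$ converges in $[0,\infty]$ for every rational $x$. Until the end of Section~\ref{sec-limit}, $n$ runs along this subsequence or a further one. Define
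\[
\ell=\sup\{x\in\mathbb Q:\ u_\infty(x)\to\infty\}\in[0,\infty].
\]
By monotonicity in $x$, Lemma~\ref{lem-line} and (A2),
\begin{align}
u_{[nt]}(x)&\to\infty&&\text{for all }x<\ell\text{ and }t>0,\label{blow}\\
\sup_nu_\infty(x)&<\infty&&\text{for all }x>\ell,\label{bdd}\\
\limsup_na_nz_{[nt]}&<\infty&&\text{for all }t>0,\text{ if }\ell<\infty.\label{grey}
\end{align}

\begin{proposition}\label{prop-ell}
The bounds in Theorem~\ref{thm-all}(a) hold along this subsequence and along every further subsequence.
\end{proposition}

\begin{proof}
Let $K=\lceil\delta n\rceil$. Replacing each step $\xi$ by $\xi\wedge\delta$ gives a coupled system whose maximum is no larger. Theorem~\ref{thm-quant} applies to it, with $R=\delta$ and $D_K=\Delta_n(\delta)$.

Let $x<\Delta/2$ be rational. For every small $\delta$ we have $x\le\frac12\Delta_n(\delta)-2\delta$ for infinitely many $n$. By \eqref{q-low},
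\[
\lim_nu_\infty(x)\ge\liminf_na_n(z_K-z_\infty).
\]
The right side tends to infinity as $\delta\downarrow0$, by Lemma~\ref{lem-surv}(i) and (ii). Hence $\ell\ge\Delta/2$.

Now suppose that $J_n$ is bounded at each point, and let $x>4\Delta$. By Lemma~\ref{lem-surv}(i) and (ii) we can fix $\delta$ such that $4\Delta_n(\delta)\le x$ and $z_K\ge2z_\infty$ for large $n$. The two systems agree up to generation $K$ unless some particle of an earlier generation makes a step larger than $\delta$ and has a child. This event has probability at most
\[
\sum_{k<K}(EN_n)^kz_1P(\xi_n>\delta)\le CJ_n(\delta)/a_n .
\]
Generation $K$ is nonempty with probability $z_K$. So \eqref{q-up} gives
\[
u_\infty(x)\le\tfrac43a_nz_K+a_nz_K+CJ_n(\delta).
\]
This is bounded by Lemma~\ref{lem-surv}(iii), and hence $\ell\le x$.
\end{proof}

\section{Scaling Limit}\label{sec-limit}

In this section we compare $u_k$ with Laplace functionals of the occupation measure. Approximating a hitting probability by such functionals is a classical device for superprocesses, going back to Iscoe \cite{Iscoe}, and it is also used in \cite{NZ21}. We apply it directly to the discrete equation, so that no equicontinuity estimate for $u_k$ is needed.

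For a Borel function $g:\R\to[0,\infty]$ let
\[
v^g(t,x)=-\log E\exp\Big(-\int g(x-y)\,\wt L_t(dy)\Big).
\]
Thus $\phi_\Lambda=v^\Lambda$, and $g_j\uparrow g$ implies $v^{g_j}\uparrow v^g$. We use two standard facts; see \cite[Chapter~5]{Li}. First, if $g$ is bounded, then $v^g$ is bounded on $[0,t_0]\times\R$ for each $t_0<\infty$, and
\begin{equation}\label{mild}
v^g(t,\cdot)=\int_0^tT_{t-s}\big[g-\psi(v^g(s,\cdot))\big]\,ds,
\end{equation}
where $(T_t)$ is the Brownian semigroup. In particular, $v^g$ is uniformly continuous on $[0,t_0]\times\R$. Second, $\wt X$ is weakly right-continuous, so that almost surely
\begin{equation}\label{charge}
\wt L_t((-\eps,\eps))>0\qquad\text{for all }t,\eps>0 .
\end{equation}

Choose $\eta_n\downarrow0$ such that $nP(\xi_n>\eta_n)\to0$, and define
\[
\Pi f(x)=E\big[f(x-\xi_n);\,\xi_n\le\eta_n\big].
\]
We write $\|\cdot\|$ for the supremum norm. The next lemma is the usual Gronwall argument for convergence to a superprocess.

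\begin{lemma}\label{lem-approx}
Let $g\ge0$ be bounded and Lipschitz, and let $g_n\ge0$ be Borel functions with $\|g_n-g\|\to0$. Define
\begin{equation}\label{scheme}
V_0=0,\qquad V_{k+1}=\Pi\,\Theta(V_k)+g_n/n .
\end{equation}
Then $\max_{k\le nt_0}\|V_k-v^g(k/n,\cdot)\|\to0$ for every $t_0<\infty$.
\end{lemma}

\begin{proof}
We have $\|V_{k+1}\|\le(1+\bar\theta/n)\|V_k\|+\|g_n\|/n$. So for large $n$ the functions $V_k$, $k\le nt_0$, are bounded by a constant, and iterating \eqref{scheme} gives
\begin{equation}\label{duhamel}
V_k=\frac1n\sum_{j<k}\Pi^{k-1-j}\big[g_n-\Pi\,\psi_n(V_j)\big].
\end{equation}
Note that $|\Pi^jf(x)-Ef(x-S_j)|\le jP(\xi_n>\eta_n)\|f\|$. By (A2), $\max_{j\le nt_0}\|\Pi^jf-T_{j/n}f\|\to0$, uniformly over any bounded and uniformly equicontinuous family of functions $f$. Approximating \eqref{mild} by Riemann sums, we see that the functions $v^g(k/n,\cdot)$ satisfy \eqref{duhamel} up to an error that tends to zero uniformly. Since the $\psi_n$ are uniformly Lipschitz on bounded intervals, the numbers $e_k=\|V_k-v^g(k/n,\cdot)\|$ satisfy $e_k\le o(1)+Cn^{-1}\sum_{j<k}e_j$. Gronwall's lemma completes the proof.
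\end{proof}

Assume now that $\ell<\infty$. For $0\le k\le\infty$ put
\[
U_k(x)=u_k(\ell+x),\qquad G_k(x)=nE\big[\Theta(U_k(x-\xi_n));\,\xi_n>\eta_n\big].
\]
Both functions are nonincreasing in $x$ and nondecreasing in $k$. By \eqref{conv},
\begin{equation}\label{U-eq}
U_{k+1}\ge\Pi\,\Theta(U_k)+G_k/n\quad\text{on }\R,\text{ with equality on }[0,\infty).
\end{equation}
By Lemma~\ref{lem-line} and \eqref{grey}, for each $r>0$,
\begin{equation}\label{G-time}
\|G_\infty-G_{[nr]}\|\le nP(\xi_n>\eta_n)(1+\bar\theta/n)\,a_nz_{[nr]}\to0 .
\end{equation}
By Helly's theorem we pass to a further subsequence along which $G_\infty$ converges to a nonincreasing function $\Lambda:(0,\infty)\to[0,\infty]$ at its continuity points. As always, $\Lambda=\infty$ on $(-\infty,0]$.

\begin{lemma}\label{lem-lower}
For $0<r<t<\infty$, $\eps>0$ and $x\in\R$,
\[
\liminf_nU_{[nt]}(x)\ge\phi_\Lambda(t-r,x+3\eps).
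\]
\end{lemma}

\begin{proof}
Let $k_0=[nr]$. Let $g\ge0$ be bounded and Lipschitz, with $g\le\Lambda(\cdot+2\eps)$ and $g=0$ on some half-line $[A,\infty)$. Set $g_n=g$ on $(-\infty,-\eps]$ and $g_n=g\wedge G_{k_0}$ on $(-\eps,\infty)$.

There is a finite set of positive continuity points of $\Lambda$ that meets $(x,x+2\eps)$ for every $x\in(-\eps,A)$. For such a point $y\in(x,x+2\eps)$, \eqref{G-time} gives
\[
G_{k_0}(x)\ge G_{k_0}(y)\to\Lambda(y)\ge g(x).
\]
Hence $\|g_n-g\|\to0$.

Define $V_k$ by \eqref{scheme}. We claim that for large $n$, $V_k\le U_{k+k_0}$ for all $k\le nt$. On $(-\infty,-\eps]$ this holds because the $V_k$ are uniformly bounded, while $U_{k_0}(-\eps)\to\infty$ by \eqref{blow}. On $(-\eps,\infty)$ it follows by induction from \eqref{U-eq}, since $G_{k+k_0}\ge g_n$ there. Lemma~\ref{lem-approx} now gives $\liminf_nU_{[nt]}(x)\ge v^g(t-r,x)$.

The right-continuous version of $\Lambda(\cdot+2\eps)$ is lower semicontinuous, so it is an increasing limit of functions $g$ as above. It dominates $\Lambda(\cdot+3\eps)$, and the lemma follows.
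\end{proof}

\begin{corollary}\label{cor-reg}
The function $\Lambda$ is finite on $(0,\infty)$. The function $\phi_\Lambda$ is bounded on $(0,\infty)\times[x_0,\infty)$ for every $x_0>0$, is continuous on $(0,\infty)^2$, and satisfies \eqref{pde}.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem-lower} and \eqref{bdd}, $\phi_\Lambda(t,x)\le\sup_nU_\infty(x_0/2)<\infty$ for all $t$ and all $x\ge x_0$. If $\Lambda(x_0)=\infty$ for some $x_0>0$, then \eqref{charge} gives $\phi_\Lambda(t,x_0/2)=\infty$, a contradiction.

By \eqref{mild}, the continuous functions $v_j=v^{\Lambda\wedge j}$ satisfy
\[
(\partial_t-\tfrac12\partial_x^2)v_j=\Lambda\wedge j-\psi(v_j)
\]
in the sense of distributions. On compact subsets of $(0,\infty)^2$, both $v_j$ and the right side are bounded uniformly in $j$. By the interior H\"older estimate for the heat equation, the $v_j$ are locally equicontinuous. Their increasing limit $\phi_\Lambda$ is therefore continuous, and it satisfies \eqref{pde} by bounded convergence.
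\end{proof}

\begin{lemma}\label{lem-upper}
For $r,t,\eps\in(0,\infty)$ and $x>4\eps$,
\[
\limsup_nU_{[nt]}(x)\le\phi_\Lambda(t+r,x-4\eps).
\]
\end{lemma}

\begin{proof}
Let $k_0=[nr]$. For $A\ge\Lambda(\eps)$ define the bounded Lipschitz function
\[
g(x)=\frac1\eps\int_{x-4\eps}^{x-3\eps}\big(\Lambda(y)\wedge A\big)\,dy .
\]
Then $g\le\Lambda(\cdot-4\eps)$ on $\R$, $g=A$ on $(-\infty,3\eps]$, and $g\ge\Lambda(\cdot-\eps)$ on $[2\eps,\infty)$. By \eqref{charge} and \eqref{bdd} we can fix $A$ so large that, for all $s\ge r/2$ and $x\le2\eps$,
\begin{equation}\label{shell}
v^g(s,x)\ge-\log E\exp\big(-A\wt L_{r/2}((-\eps,\eps))\big)\ge1+\sup_nU_\infty(\eps).
\end{equation}

Set $g_n=g$ on $(-\infty,2\eps]$ and $g_n=g\vee G_\infty$ on $(2\eps,\infty)$. If $x>2\eps$ and $y\in(x-\eps,x)$ is a continuity point of $\Lambda$, then
\[
G_\infty(x)\le G_\infty(y)\to\Lambda(y)\le g(x).
\]
Finitely many points $y$ suffice for all $x$ in a bounded interval. For $x$ beyond a large continuity point $y$, we have $G_\infty(x)-g(x)\le G_\infty(y)-\Lambda(\infty)$, and the limit $\Lambda(y)-\Lambda(\infty)$ of this bound can be made arbitrarily small. Hence $\|g_n-g\|\to0$.

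Define $V_k$ by \eqref{scheme}. We claim that for large $n$, $U_k\le V_{k+k_0}$ on $[\eps,\infty)$ for all $k\le nt$. On $[\eps,2\eps]$ this follows from \eqref{shell} and Lemma~\ref{lem-approx}. On $(2\eps,\infty)$ we use induction, starting from $U_0=0$ there. Once $\eta_n\le\eps$, the value $\Pi f(x)$ at a point $x>2\eps$ depends only on the restriction of $f$ to $[\eps,\infty)$. So the equality in \eqref{U-eq} gives
\[
U_{k+1}(x)\le\Pi\,\Theta(V_{k+k_0})(x)+g_n(x)/n=V_{k+1+k_0}(x),
\]
which proves the claim. By Lemma~\ref{lem-approx},
\[
\limsup_nU_{[nt]}(x)\le v^g(t+r,x)\le\phi_\Lambda(t+r,x-4\eps).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-all}]
The case $x<\ell$ of \eqref{all-lim} follows from \eqref{indep} and \eqref{blow}, and part (a) is Proposition~\ref{prop-ell}. If $\ell=\infty$, we take $\Lambda=0$ and nothing remains to be proved.

Suppose that $\ell<\infty$. Let $r,\eps\downarrow0$ in Lemmas~\ref{lem-lower} and~\ref{lem-upper}. By Corollary~\ref{cor-reg},
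\begin{equation}\label{U-lim}
U_{[nt]}(x)\to\phi_\Lambda(t,x),\qquad 0<t<\infty,\ x>0.
\end{equation}
By Lemma~\ref{lem-line} and (A2), all limit points of $U_\infty(x)$ lie between
\[
\phi_\Lambda(t,x)\qquad\text{and}\qquad\frac{\phi_\Lambda(t,x)}{P(\sup_{s\le t}B_s>\ell+x)}.
\]
Letting $t\to\infty$ shows that $U_\infty(x)\to\phi_\Lambda(\infty,x)$. It also shows that $\phi_\Lambda(t,\cdot)\to\phi_\Lambda(\infty,\cdot)$ locally uniformly on $(0,\infty)$. Together with \eqref{indep} and Corollary~\ref{cor-reg}, this proves \eqref{all-lim} and part (c).

For part (b), let $0<\eps<x$. The variable $\Theta(U_\infty(x-\xi_n))$ is at most $a_nz_1$, with equality when $\xi_n>\ell+x$. When $\xi_n\le x-\eps$ it is at most $(1+\bar\theta/n)U_\infty(\eps)$, which is bounded by \eqref{bdd}. Since $nP(\xi_n>\eta_n)\to0$, we get for large $n$
\[
J_n(\ell+x)\le G_\infty(x)\le J_n(x-\eps)+o(1).
\]
Both assertions of (b) follow.
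\end{proof}

\section{Proof of Theorem \ref{thm-iff}}\label{sec-iff}

Assume (iii). By parts (a) and (b) of Theorem~\ref{thm-all}, every subsequence provided by that theorem has $\ell=0$ and $\Lambda=0$. Hence $\Pn(M_{nt}\le x)\to e^{-\phi_0(t,x)}$ along the full sequence, for all $x>0$. The limit is continuous in $x$ by part (c), so $\Pn(M_{nt}<x)$ has the same limit. This is (ii).

Statement (ii) implies (i), because all the maxima are nonnegative and
\begin{equation}\label{sandwich}
P(\wt M_t<x)\le e^{-\phi_0(t,x)}\le P(\wt M_t\le x).
\end{equation}

Assume (i), and consider any subsequence as in Theorem~\ref{thm-all}. By (A3) and Sheu's theorem, $P(\wt M_t<\infty)>0$. Hence $\ell<\infty$. Part (c) then gives $\phi_0(t,x)\le\phi_\Lambda(t,x)<\infty$ for all $x>0$. By \eqref{sandwich}, $P(\wt M_t\le x)>0$ for all $x>0$, and comparison with \eqref{all-lim} forces $\ell=0$. It follows that $\phi_\Lambda(t,x)=\phi_0(t,x)$ for all but countably many $x>0$.

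Suppose that $\Lambda(x_0)>0$ for some $x_0>0$, and let $0<x<x_0$. The event $\{\wt L_t([x,\infty))=0\}$ has positive probability. On this event the integral in \eqref{def-phi} is almost surely positive, by \eqref{charge}, and off this event it is infinite. Thus $\phi_\Lambda(t,x)>\phi_0(t,x)$, a contradiction. So $\Lambda=0$. By parts (a) and (b), we have $\Delta=0$ and $J_n(x)\to0$ for all $x>0$ along the subsequence.

Every sequence contains such a subsequence, so \eqref{J} holds. If \eqref{D} failed, there would be $c>0$ and $n_j\to\infty$ with $\Delta_{n_j}(1/j)\ge c$. By monotonicity in $\delta$, every subsequence of $(n_j)$ would have $\Delta\ge c$, which we have just excluded. This proves (iii). \qed

\section{Proofs of the Corollaries and of Proposition \ref{prop-loglog}}\label{sec-cor}

\begin{proof}[Proof of Corollary~\ref{cor-fixed}]
Assumption (A2) holds by Donsker's theorem. Since $J_n(1)$ is bounded and $a_n$ grows at least as a power of $n$, there is $\gamma\in(0,1]$ with $E(X^+)^{2+2\gamma}<\infty$. Fix a small $\delta>0$, and put
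\[
R=\delta\sqrt n,\quad Y=X\wedge R,\quad K=\lceil\delta n\rceil,\quad \Sigma_n(\delta)=\sum_{k<K}\sqrt{q_k/n}.
\]
Then $d_{\xi_n\wedge\delta}=n^{-1/2}d_Y$. Below, $n$ is large depending on $\delta$, but the constants do not depend on $\delta$.

Let $0\le\lambda\le\gamma R^{-1}\log R$. If $Y\le\sqrt R$, then $\lambda Y\le1$. If $Y>\sqrt R$, then $e^{\lambda Y}\le R^\gamma\le Y^{2\gamma}$. Since $EY\le0$,
\[
Ee^{\lambda Y}\le1+\lambda^2E\big[Y^2e^{\lambda Y^+}\big]\le1+C_0\lambda^2,\qquad C_0=e+E(X^+)^{2+2\gamma}.
\]
It follows that $d_Y(q)\le\sqrt{C_0q}+qR/(\gamma\log R)$ for all $q>0$. By Lemma~\ref{lem-surv}(ii),
\[
\sum_{k<K}q_k=\log(1/z_K)\le\log a_n\le C\log R .
\]
Therefore $\Delta_n(\delta)\le C\Sigma_n(\delta)+C\delta$.

For the reverse bound, note that $EY\ge-R^{-1}E[X^2;X>R]=-o(n^{-1/2})$. So for all $\lambda\ge n^{-1/2}$,
\[
Ee^{\lambda Y}\ge1+\lambda EY+\tfrac12\lambda^2E(Y^+)^2\ge1+c_0\lambda^2,\qquad c_0=\tfrac14E(X^+)^2\in(0,1).
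\]
If $q\ge1/n$, we may take $\lambda=((e^q-1)/c_0)^{1/2}$, which gives $d_Y(q)\ge q\,(c_0/(e^q-1))^{1/2}$. The numbers $q_k\le q_0=-\log P(N_n>0)$ are bounded. Hence $d_Y(q_k)\ge c'\sqrt{q_k}$ whenever $q_k\ge1/n$, for some $c'>0$. The other terms contribute at most $K/n\le2\delta$ to $\Sigma_n(\delta)$. Thus $\Delta_n(\delta)\ge c'(\Sigma_n(\delta)-2\delta)$.

The two bounds show that \eqref{D} and \eqref{S} are equivalent. The last assertion follows from Theorem~\ref{thm-iff}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-NZ}]
By uniform integrability,
\[
Q_n(s)=sEN_n-\tfrac12s^2E[N_n(N_n-1)]+o(s^2)\qquad\text{as }s\to0,
\]
uniformly in $n$. This gives (A1) and (A3) with the stated $\psi$. By the Cauchy--Schwarz inequality, $z_1\ge(EN_n)^2/EN_n^2$ is bounded away from $0$. Also $P(N_n=0)\ge c_0$ for some $c_0>0$ and all large $n$. Otherwise $E|N_n-1|=\theta/n+2P(N_n=0)$ would tend to $0$ along a subsequence, and uniform integrability would give $\sigma=0$.

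The function $h$ in \eqref{def-h} is concave, with $h(0+)=-\theta/n$, $h'(0+)\le EN_n^2$ and $h(1)\ge c_0$. Hence
\[
c_0s-|\theta|/n\le h(s)\le Cs+|\theta|/n .
\]
The lower bound gives
\[
\frac1{z_{k+1}}\ge\frac{1+h(z_k)}{z_k}\ge\frac{1-|\theta|/n}{z_k}+c_0,
\]
so that $z_k\le C/(k+1)$ for $k\le n$. The upper bound then gives $q_k\le h(z_k)/z_1\le C/(k+1)$ for $k\le n$. Thus \eqref{S} holds. Since $J_n(x)=n^2z_1P(X>x\sqrt n)$, part (i) follows from Corollary~\ref{cor-fixed}.

In part (ii) we have $J_n(x)\to\rho cx^{-4}$, and \eqref{D} holds by Corollary~\ref{cor-fixed}. So every subsequence in Theorem~\ref{thm-all} has $\ell=0$ and $\Lambda(x)=\rho cx^{-4}$, which proves the convergence.

If the offspring law is fixed, then $\theta=0$. Let $M$ be the maximum over all generations of the system with step $X$ and one initial particle. Then $nP(M>x\sqrt n)\to\phi_\Lambda(\infty,x)$ for every $x>0$. Taking $x=1$ and using monotonicity, we get $r^2P(M>r)\to A:=\phi_\Lambda(\infty,1)$ as $r\to\infty$. Hence $\phi_\Lambda(\infty,x)=Ax^{-2}$. This function is the increasing limit of the time translates of $\phi_\Lambda$, so it is a stationary solution of \eqref{pde}. Therefore $3A-\sigma^2A^2/2+\rho c=0$, and $A$ is the positive root of this equation.
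\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-loglog}]
Here $\psi_n(u)=u^2/2$, so (A1) and (A3) hold. The number of exceptional steps among the first $[nt]$ steps of $S$ is tight, so (A2) holds. Condition \eqref{J} holds because $\eps_n\to0$. The recursion $z_{k+1}=z_k-z_k^2/2$ does not depend on $n$, and it gives $z_k\sim2/k$, $q_k\sim1/k$ and $q_k\le\log2$.

Fix $\delta>0$. For large $n$ we have $\xi_n\wedge\delta=\xi_n$, and for $\lambda\geq0$,
\[
1+\frac{e^{\lambda\eps_n}-1}n\le Ee^{\lambda\xi_n}\le e^{\lambda^2/(2n)}+\frac{e^{\lambda\eps_n}-1}n .
\]
For $0<q\le\log2$ we have $e^{q/2}+q/2\le e^q\le1+2q$. It follows that
\[
\frac{\eps_nq}{\log(1+2nq)}\le d_{\xi_n}(q)\le\sqrt{q/n}+\frac{\eps_nq}{\log(1+nq/2)} .
\]
We have $\sum_{k<\delta n}\sqrt{q_k/n}\le C\sqrt\delta$ for large $n$. For every fixed $c>0$, as $n\to\infty$,
\[
\sum_{k<\delta n}\frac{q_k}{\log(1+cnq_k)}\sim\int_{1/\delta}^n\frac{dr}{r\log(1+cr)}\sim\log\log n .
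\]
Hence $\Delta=b$ along every subsequence, and Theorems~\ref{thm-iff} and~\ref{thm-all} give the result.
\end{proof}

\end{document}
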